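# Differentiability of the value functions in optimal investment: order two without sigma-boundedness, and a sharp threshold at every higher order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Sîrbu proved that the value function of optimal investment is twice differentiable if relative risk aversion lies between constants $0<c_1\le c_2<\infty$ and prices are sigma-bounded in units of the optimal wealth. We strengthen this theorem in two ways. First, we replace sigma-boundedness by a weaker condition, which holds automatically for one stock with arbitrary jumps. Under it, both one-sided second derivatives exist and are given by quadratic problems over a cone. Second, for continuous prices we find the exact order of smoothness. For $n\ge3$, the value function inherits $C^n$ regularity from the utility in every such market if and only if $c_2/c_1<(n/(n-2))^2$.

## 1. Setting and known results

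We use the model of [KS06]. The filtration satisfies the usual conditions, $\mathcal F_0$ is trivial and $\mathcal F=\mathcal F_T$. The bond is constant, and the $d$ stock prices form a semimartingale $S$. Let $\mathcal X(x)$ be the set of nonnegative processes $x+H\cdot S$. We assume that some measure $\mathbb Q\sim\mathbb P$ makes all of them local martingales.

The utility $U$ is twice differentiable on $(0,\infty)$, with $U'>0$ and
$$0<c_1\le A(z):=-zU''(z)/U'(z)\le c_2<\infty. \tag{1}$$
We assume that $u(x)=\sup_{X\in\mathcal X(x)}E_{\mathbb P}[U(X_T)]$ is finite. The dual value function is $v(y)=\inf_{Y\in\mathcal Y(y)}E_{\mathbb P}[V(Y_T)]$. Here $V$ is conjugate to $U$, and $\mathcal Y(y)$ consists of the $Y\ge0$ such that $Y_0=y$ and $XY$ is a supermartingale for all $X\in\mathcal X(1)$.

By [KS99] and [KS06, Lemma 3], $u$ and $v$ are conjugate and $C^1$, and the optimizers $X(x)$, $Y(y)$ exist and are unique. For $y=u'(x)$ write $X=X(x)$ and $Y=Y(y)$. Then $Y_T=U'(X_T)$ and $XY$ is a strictly positive martingale. Put
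$$\frac{d\mathbb R(x)}{d\mathbb P}=\frac{X_TY_T}{xy},\qquad S^X=\Big(\frac1X,\frac SX\Big).$$
A process $W$ is a stochastic integral of $S^X$ if and only if $XW$ is a stochastic integral of $S$.

**Conventions.** The symbols $E$, $L^q$ and $\|\cdot\|_q$ refer to $\mathbb R=\mathbb R(x)$. We abbreviate the random variable $A(X_T)$ to $A$. Stochastic integrals start at $0$. We denote by $\mathcal H\subset L^2$ the closed space of terminal values of those integrals of $S^X$ that are square-integrable $\mathbb R$-martingales.

**Known results.** Theorem 1 of [KS06] assumes that $S^X$ is sigma-bounded. Equivalently, $|S^X|$ is dominated by a predictable process [KS06, Lemma 8]. The theorem states that $u''(x)$ and $v''(y)$ exist, that the terminal optimizers are differentiable in probability, and that
$$-xu''(x)/u'(x)=\min_{m\in\mathcal H}E[A(1+m)^2].$$
Example 3 of [KS06] shows that without sigma-boundedness $u''(x)$ may fail to exist, even for one stock. Later second-order expansions in other parameters, such as [MS19, Mo], assume continuity or sigma-boundedness.

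Beyond order two, Mostovyi, Sîrbu and Zariphopoulou [MSZ] ask for which markets and utilities $u$ retains the regularity of $U$. They prove analyticity for utilities with completely monotonic inverse marginals in stochastically dominant markets, where $Y(y)/y$ does not depend on $y$. Expansions in the preferences are obtained in the same class in [MZ]. Higher regularity in complete markets is studied in [MT]. For logarithmic utility, a fourth-order expansion in a random endowment is given in [AKS]. I know of no earlier result giving a third derivative of $u$ in general incomplete continuous markets for non-homothetic utilities.

## 2. Results

### Order two

Write the compensator of the jump measure of $S$ as $F_t(dz)\,d\Gamma_t$, with $F$ a predictable kernel and $\Gamma$ predictable and increasing [JS, II.2.9]. "A.e. $(\omega,t)$" refers to $d\mathbb P\,d\Gamma$. Let $D_t$ be the closed convex hull of $\{0\}\cup\operatorname{supp}F_t$. For $Z=Z_0+H\cdot S$ put $\ell^Z_t(z)=Z_{t-}+\langle H_t,z\rangle$.

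**Condition (C$_x$).** For a.e. $(\omega,t)$, the cone
$$\mathcal T_t=\{\ell:\ \ell\ge-\kappa\,\ell^X_t\text{ on }D_t\text{ for some }\kappa\ge0\}$$
is closed in the finite-dimensional space of affine functions on $D_t$.

Let $\mathcal W$ be the convex cone of integrals of $S^X$ that are bounded below by a constant. Its elements are $\mathbb R$-supermartingales, because $X(c+W)\in\mathcal X(cx)$ when $W\ge-c$. Define the closed convex cone
$$\mathcal K=\text{$L^2$-closure of }\{W_T:\ W\in\mathcal W\text{ is a square-integrable $\mathbb R$-martingale}\}.$$
Put
$$a_\pm=\min_{\alpha\in1\pm\mathcal K}E[A\alpha^2],$$
and let $\alpha_\pm$ be the unique minimizers. Since $E\alpha_\pm=1$ and $0\in\mathcal K$, we have $c_1\le a_\pm\le c_2$.

**Theorem 1.**

(a) *Condition (C$_x$) holds if $S^X$ is sigma-bounded, and then $\mathcal K=\mathcal H$. It holds for every $x$ and $U$ if $D_t$ is a polyhedron for a.e. $(\omega,t)$. In particular, it always holds when $d=1$.*

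(b) *Under (C$_x$), the functions $u'$ and $v'$ have right $(+)$ and left $(-)$ derivatives*
$$u''_\pm(x)=-\frac yx\,a_\pm,\qquad v''_\mp(y)=\frac{x}{y\,a_\pm}.$$
*The terminal optimizers have one-sided derivatives in probability,*
$$\partial^\pm_xX_T(x)=\frac{X_T}{x}\,\alpha_\pm,\qquad \partial_y^\mp Y_T(y)=\frac{Y_T}{y}\,\frac{A\alpha_\pm}{a_\pm}.$$
*Thus $u''(x)$ exists if and only if $a_+=a_-$, and $X_T(\cdot)$ is differentiable at $x$ if and only if $\alpha_+=\alpha_-$.*

(c) *If (C$_x$) holds for all $x$, then $\alpha_+=\alpha_-$ for all but countably many $x$.*

Under sigma-boundedness $\mathcal K=-\mathcal K$, and we recover the Kramkov–Sîrbu theorem. The polyhedral condition, unlike sigma-boundedness of $S^X$, does not involve the optimizer. It covers, for example, exponential Lévy models whose Lévy measure has full support.

### Higher orders

For $n\ge2$, let $\mathcal U_n(c_1,c_2)$ be the class of $C^n$ utilities that satisfy (1) and
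$$\sup_{z>0}\ z^{k-1}|U^{(k)}(z)|/U'(z)<\infty,\qquad 2\le k\le n.$$
Put
$$p_*=\frac{2\sqrt{c_2}}{\sqrt{c_2}-\sqrt{c_1}}\in(2,\infty].$$
For $n\ge3$, the inequality $n<p_*$ is equivalent to $c_2/c_1<(n/(n-2))^2$.

**Theorem 2.** *Let $S$ be continuous; the filtration may be arbitrary. Let $2\le n<p_*$ and $U\in\mathcal U_n(c_1,c_2)$. Then:*

(a) *$u\in\mathcal U_n(c_1,c_2)$ and $v\in C^n$.*

(b) *The maps $x\mapsto X_T(x)$ and $y\mapsto Y_T(y)$ are $n-1$ times continuously differentiable in probability.*

(c) *With $\alpha_k,\beta_k$ defined by the linear recursion (11) below,*
$$\partial_x^kX_T(x)=k!\,x^{-k}X_T\,\alpha_k,\qquad u^{(k+1)}(x)=-k!\,x^{-k}y\,E\beta_k,\qquad 1\le k\le n-1.$$
*In particular, $u'''(x)=E_{\mathbb P}[U'''(X_T)(\partial_xX_T)^3]$ if $n\ge3$.*

(d) *If also $U\in\mathcal U_{n+1}(c_1,c_2)$, then $u^{(n)}$ is locally Hölder of every order $\theta<\min(1,p_*-n)$.*

The next result shows that the threshold is exact, endpoint included, and that (C$_x$) cannot be dropped when $d\ge2$.

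**Theorem 3.** *In each case below there are a market and a utility $U\in\bigcap_k\mathcal U_k(c_1,c_2)$ satisfying the assumptions of Section 1 and having the stated properties.*

(a) *If $n\ge3$ and $c_2/c_1\ge(n/(n-2))^2$: there is one bounded continuous stock, and $u^{(n)}(1)$ does not exist.*

(b) *If $c_1<c_2$: there are two stocks and one period, and $u''_+(1)$ does not exist.*

So in continuous markets three derivatives are guaranteed exactly when $c_2/c_1<9$, and four exactly when $c_2/c_1<4$. No claim is made about orders $n\ge3$ when prices jump.

**Sources of the methods.** The measure $\mathbb R$ and the quadratic problem come from [KS06]. Theorem 1 is modeled on the polyhedricity theory of Mignot [Mi] and Haraux [H], and Theorem 3(b) on Shapiro's example [Sh]. Lemma 4 adapts Bojarski's method for the Beltrami equation [Bo], with Burkholder's inequality in place of a singular integral estimate. The number $p_*$ is also the critical gradient exponent for planar elliptic equations, and the example in Theorem 3(a) is a Brownian version of the staircase laminates of [F, AFS]. The proof of Lemma 6 uses a duality argument of Aubin–Nitsche type.

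## 3. An estimate valid in every market

Fix constants $0<\underline c<c_1$ and $\bar c>c_2$. Below, $c$ and $C$ denote positive constants independent of $x$, $\varepsilon$ and $\omega$. For $z>-1$ define the random functions
$$g(z)=1-\frac{U'(X_T(1+z))}{U'(X_T)},\qquad G(z)=\int_0^zg(s)\,ds.$$
Then $g$ is increasing, $g<1$, $g(0)=0$, $g'(0)=A$, and
$$U(X_T(1+z))=U(X_T)+X_TY_T\,(z-G(z)).\tag{2}$$
By (1), $1-g(z)$ lies between $(1+z)^{-c_1}$ and $(1+z)^{-c_2}$. Also $g'(z)=A(X_T(1+z))(1-g(z))/(1+z)$. Hence there is a constant $r\in(0,1/2)$ such that $\underline c\le g'\le\bar c$ on $[-r,r]$. Put $\rho=\min(r,\underline c\,r)/2$.

For $|\varepsilon|\le\rho/2$, let $x'=(1+\varepsilon)x$ and $y'=u'(x')$. Set
$$\hat\alpha=\frac{X_T(x')}{X_T}-1,\qquad \hat\beta=1-\frac{Y_T(y')}{Y_T}=g(\hat\alpha),\qquad\hat\delta=1-\frac{y'}y.$$
Let $\bar\alpha=(\hat\alpha\wedge r)\vee(-r)$ and $\bar\beta=g(\bar\alpha)$. Since $X(x')Y$ and $XY(y')$ are $\mathbb P$-supermartingales,
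$$d_1:=\varepsilon-E\hat\alpha\ge0,\qquad d_2:=E\hat\beta-\hat\delta\ge0.$$
Since $X(x')Y(y')$ is a $\mathbb P$-martingale, $E[(1+\hat\alpha)(1-\hat\beta)]=(1+\varepsilon)(1-\hat\delta)$. This rearranges to
$$E[(\hat\alpha-\varepsilon)\hat\beta]=-d_1-(1+\varepsilon)d_2.\tag{3}$$
We collect the error terms in
$$e=\|\hat\alpha-\bar\alpha\|_1+\|\hat\beta-\bar\beta\|_1+d_1+d_2.$$

**Lemma 1.** *If $|a|,|b|\le\rho$, then pointwise*
$$(\hat\alpha-a)(\hat\beta-b)\ge c\big[(\bar\alpha-a)^2+|\hat\alpha-\bar\alpha|+|\hat\beta-\bar\beta|\big]-C(b-g(a))^2.\tag{4}$$
*Consequently,*
$$\|\bar\alpha\|_2^2+e\le C\varepsilon^2.\tag{5}$$

*Proof.* The left side of (4) equals
$$(\bar\alpha-a)(\bar\beta-b)+(\hat\alpha-\bar\alpha)(\hat\beta-b)+(\bar\alpha-a)(\hat\beta-\bar\beta).$$
The first term is at least $\frac{\underline c}2(\bar\alpha-a)^2-\frac1{2\underline c}(b-g(a))^2$. The other two vanish if $|\hat\alpha|\le r$. If $\hat\alpha>r$, then $\hat\beta-b\ge\rho$ and $\bar\alpha-a\ge\rho$, so their sum is at least $\rho(|\hat\alpha-\bar\alpha|+|\hat\beta-\bar\beta|)$. The case $\hat\alpha<-r$ is symmetric.

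For (5), take $a=\varepsilon$ and $b=0$, integrate, and use (3). ∎

In particular, $x\mapsto X_T(x)$ is continuous in probability.

## 4. Proof of Theorem 1

We repeatedly use a consequence of the definition of the compensator. A predictable property of $(\omega,t,z)$ holds almost surely at $z=\Delta S_t$ for all jump times $t$ if and only if it holds for $F_t$-a.e. $z$, for a.e. $(\omega,t)$. For instance, if $Z=Z_0+H\cdot S\ge0$, then for a.e. $(\omega,t)$ the function $\ell^Z_t$ is nonnegative at $0$ and $F_t$-a.e., hence on $D_t$. Therefore
$$W\in\mathcal W\ \Longrightarrow\ \ell_t^{XW}\in\mathcal T_t\quad\text{for a.e. }(\omega,t).\tag{6}$$

**Lemma 2.** *Let $M$ be an integral of $S^X$ and a square-integrable $\mathbb R$-martingale. If $\ell^{XM}_t\in\mathcal T_t$ for a.e. $(\omega,t)$, then $M_T\in\mathcal K$.*

*Proof.* Let $\kappa_t$ be the least integer $i\ge0$ with $F_t(\ell_t^{XM}+i\ell_t^X<0)=0$, and let $\kappa_t=0$ if there is none. This process is predictable, and $M_t\ge-\kappa_t$ at all jump times of $S$. Since $M$ jumps only when $S$ does, $\Delta M\ge-\kappa'$, where $\kappa'=\kappa+|M_-|$.

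The martingales $M^i=1_{\{\kappa'\le i\}}\cdot M$ satisfy $M^i_T\to M_T$ in $L^2$. Stopping $M^i$ when it first falls below $-j$ gives an element of $\mathcal W$, bounded below by $-j-i$. Its terminal value tends to $M_T^i$ in $L^2$ as $j\to\infty$. ∎

**Lemma 3.** *Assume (C$_x$). If $W^j\in\mathcal W$ and $W_T^j\to m$ in $L^1$, where $m\in L^2$ and $Em=0$, then $m\in\mathcal K$.*

*Proof.* Let $M_t=E[m|\mathcal F_t]$. The supermartingale $W^j-M$ starts at $0$ and becomes nonnegative after adding the martingale $E[(W^j_T-m)^-|\mathcal F_t]$. So it is a difference of two nonnegative supermartingales whose initial values tend to $0$.

A nonnegative supermartingale $Z$ satisfies Burkholder's inequality $\lambda\,\mathbb R(\sup_t|(h\cdot Z)_t|>\lambda)\le CZ_0$ for predictable $|h|\le1$ [Mey]. Hence $W^j\to M$ in the semimartingale topology. The integrals of a given vector semimartingale form a closed set in that topology [Mem], so $M$ is an integral of $S^X$.

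Along a subsequence, $XW^j\to XM$ uniformly in $t$, almost surely. Thus, for a.e. $(\omega,t)$, we have $\ell_t^{XW^j}(z)\to\ell^{XM}_t(z)$ at $z=0$ and for $F_t$-a.e. $z$. The set of $z$ where this convergence holds is an affine subspace, so it contains $D_t$. By (6) and (C$_x$), $\ell_t^{XM}\in\mathcal T_t$. Now apply Lemma 2. ∎

**Proof of (a).** If $S^X$ is sigma-bounded, there is a predictable $\kappa$ with $1+|S|\le\kappa X$ and $1+|S_-|\le\kappa X_-$. By convexity, $1+|S_{t-}+z|\le\kappa_t\ell^X_t(z)$ on $D_t$ for a.e. $(\omega,t)$. So $\mathcal T_t$ contains every affine function. This gives (C$_x$), and Lemma 2 gives $\mathcal K=\mathcal H$.

Suppose instead that $D_t=\{\ell_1\ge0,\dots,\ell_N\ge0\}$ with affine $\ell_i$. By Farkas' lemma, $\mathcal T_t$ is generated by $1,\ell_1,\dots,\ell_N,-\ell^X_t$. A finitely generated cone is closed. When $d=1$, $D_t$ is a closed interval, hence a polyhedron.

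**Proof of (b).** Let $\varepsilon\to0$ along a sequence of constant sign $\sigma=\pm1$. By (5), along a subsequence $\bar\alpha/|\varepsilon|$ converges weakly in $L^2$ to some $\mu$. Write $\bar\beta=A_\varepsilon\bar\alpha$, where $A_\varepsilon\in[\underline c,\bar c]$ and $A_\varepsilon\to A$ in probability. Then, weakly in $L^2$,
$$\bar\beta/|\varepsilon|\to A\mu,\qquad \sqrt{A_\varepsilon}\,\bar\alpha/|\varepsilon|\to\sqrt A\,\mu.$$

*Step 1: $\mu-\sigma\in\mathcal K$.* The processes $(X(x')/X-1-\varepsilon)/|\varepsilon|$ belong to $\mathcal W$. By (5), their terminal values converge weakly in $L^1$ to $\mu-\sigma$, and the means $-d_1/|\varepsilon|$ tend to $0$. By Mazur's lemma, suitable convex combinations converge in $L^1$. Lemma 3 applies.

*Step 2: $E[A\mu m]\ge0$ for all $m\in\mathcal K$.* By scaling and density, we may assume that $m=W_T$ for a square-integrable martingale $W\in\mathcal W$ with $W\ge-1$. Then $X(1+W)\in\mathcal X(x)$, so $E[(1+m)(1-\hat\beta)]\le1-\hat\delta$. That is, $E[(1+m)\hat\beta]\ge\hat\delta$. Since $\hat\beta\le\bar\beta+1_{\{\hat\alpha>r\}}$ and $\hat\delta\ge E\bar\beta-e$,
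$$E[m\bar\beta]\ge-e-E[(1+m)1_{\{\hat\alpha>r\}}].$$
By (5), $\mathbb R(\hat\alpha>r)\le C\varepsilon^2$. So the last expectation is at most $C|\varepsilon|\,\|(1+m)1_{\{\hat\alpha>r\}}\|_2=o(|\varepsilon|)$. Divide by $|\varepsilon|$ and pass to the limit.

*Step 3: identification of $\mu$.* By (3), $E[\bar\alpha\bar\beta]\le E[\hat\alpha\hat\beta]\le\varepsilon E\hat\beta$. Together with Steps 1 and 2, this gives
$$E[A\mu^2]\le\liminf\frac{E[A_\varepsilon\bar\alpha^2]}{\varepsilon^2}\le\limsup\frac{E[A_\varepsilon\bar\alpha^2]}{\varepsilon^2}\le\sigma E[A\mu]\le E[A\mu^2].$$
So equality holds throughout. It follows that $\bar\alpha/|\varepsilon|\to\mu$ strongly in $L^2$, and that $E[A\mu(\sigma+m-\mu)]\ge0$ for all $m\in\mathcal K$. This is the optimality condition for minimizing $E[A(\cdot)^2]$ over $\sigma+\mathcal K$. Hence $\mu=\sigma\alpha_\sigma$ and $E[A\alpha_\sigma]=a_\sigma$.

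The limit does not depend on the subsequence. Using (5) once more, as $\varepsilon\to0$ with sign $\sigma$,
$$\hat\alpha/\varepsilon\to\alpha_\sigma\ \text{ and }\ \hat\beta/\varepsilon\to A\alpha_\sigma\ \text{ in }L^1,\qquad\hat\delta/\varepsilon\to a_\sigma.\tag{7}$$
Since $-v'$ is the inverse of the decreasing function $u'$, all formulas in (b) follow.

**Proof of (c).** We have $0\le EG(\hat\alpha)\le E[\hat\alpha\hat\beta]=O(\varepsilon^2)$. By (2) and (7), the curve $x\mapsto U(X_T(x))$ has one-sided derivatives $X_TY_T\alpha_\pm/x$ in $L^1(\mathbb P)$ at every point. Being continuous, it lies in a separable closed subspace, whose points are separated by countably many continuous linear functionals.

For a real function, the set of points where both one-sided derivatives exist and differ is countable. Apply this to the composition of the curve with each functional. ∎

## 5. Proof of Theorem 2

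Fix $p\in(n,p_*)$ and let $p'=p/(p-1)$. Choose $\underline c,\bar c$ so close to $c_1,c_2$ that
$$\vartheta\,(p-1)<1,\qquad\text{where }\ \vartheta=\frac{\sqrt{\bar c}-\sqrt{\underline c}}{\sqrt{\bar c}+\sqrt{\underline c}}.\tag{8}$$
We first solve a Lipschitz model of the optimality conditions in $L^p$. We then show that its solution is within $O(|\varepsilon|^{p-1})$ of the true one, and expand it in $\varepsilon$.

### 5.1 The model equation

Each component of $S^X-S_0^X$, stopped so as to be bounded, belongs to $\mathcal W$ together with its negative. So $S^X$ is a continuous local $\mathbb R$-martingale.

Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal H$, and let $\mathcal N=\ker\Pi$. This space contains the constants. By the Kunita–Watanabe decomposition and continuity, the martingale $N$ of any $\nu\in\mathcal N$ satisfies $[N,M]=0$ for every integral $M$ of $S^X$. Also, $N_\tau\in\mathcal N$ for every stopping time $\tau$.

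Put $J=I-2\Pi$. The martingales of $f$ and $Jf$ have the form $N+M$ and $N-M$, so they have the same initial value and quadratic variation. Burkholder's sharp inequality for differentially subordinate martingales [Bu], in the continuous-time form of Wang [W], therefore gives
$$\|Jf\|_q\le\big(\max(q,\tfrac q{q-1})-1\big)\|f\|_q\le(p-1)\|f\|_q,\qquad p'\le q\le p.$$
Extend $J$ and $\Pi$ to these spaces $L^q$, and let $\mathcal H_q$ and $\mathcal N_q$ be the range and kernel of $\Pi$ there. By density, $\mathcal H_q$ is orthogonal to $\mathcal N_{q/(q-1)}$.

**Lemma 4.** *Let $q\in[p',p]$. Let $h$ be a random function on the real line with all difference quotients in $[\underline c,\bar c]$ and $h(0)\in L^q$. There is a unique $\mu\in\mathcal H_q$ with $h(\mu)\in\mathcal N_q$, and*
$$\|\mu\|_q+\|h(\mu)\|_q\le C\|h(0)\|_q.$$

*Proof.* Let $\lambda=\sqrt{\underline c\,\bar c}$ and define the random function $\Theta$ by $\Theta(h(z)+\lambda z)=h(z)-\lambda z$. Its Lipschitz constant is at most $\max_{s\in[\underline c,\bar c]}|s-\lambda|/(s+\lambda)=\vartheta$, and $|\Theta(0)|\le2|h(0)|$.

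The map $\mu\mapsto w=h(\mu)+\lambda\mu$ is a bijection of $L^q$. The two required memberships hold if and only if $Jw=h(\mu)-\lambda\mu$, that is, $w=J\Theta(w)$. By (8), $J\Theta$ is a contraction of $L^q$. Its fixed point has norm at most $C\|h(0)\|_q$. ∎

Let $\tilde g$ equal $g$ on $[-r,r]$, extended continuously with slope $\underline c$ outside. Apply Lemma 4 with $h(z)=\tilde g(\varepsilon+z)$. We obtain
$$\alpha\in\varepsilon+\mathcal H_p,\qquad\beta=\tilde g(\alpha)\in\mathcal N_p,\qquad\|\alpha\|_p+\|\beta\|_p\le C|\varepsilon|.$$

### 5.2 Comparison with the true optimizer

**Lemma 5.** *Let $\lambda>0$, and let $f$ belong to $\mathcal H_p$ or to $\mathcal N_p$. There is $f^\lambda$ in the same space with*
$$|f^\lambda|\le\lambda,\qquad\|f-f^\lambda\|_2^2\le C\lambda^{2-p}\|f\|_p^p.$$

*Proof.* If $f\in\mathcal H_p$, stop its continuous martingale $M$ when $|M|$ reaches $\lambda$. The error is at most $2M^*1_{\{M^*\ge\lambda\}}$, where $M^*=\sup_t|M_t|$. Doob's inequality gives the bound.

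If $f\in\mathcal N_p$, let $\bar f$ be $f$ clipped at $\pm\lambda/2$, and put $\eta=\|f-\bar f\|_2$. Then $\eta^2\le C\lambda^{2-p}\|f\|_p^p$. Let $M$ be the continuous martingale of $\Pi\bar f=\Pi(\bar f-f)$, so that $\|M_T\|_2\le\eta$. Let $\tau=T\wedge\inf\{t:|M_t|\ge\lambda/2\}$ and define
$$f^\lambda=E[\bar f|\mathcal F_\tau]-M_\tau.$$
Then $f^\lambda\in\mathcal N$ and $|f^\lambda|\le\lambda$. Moreover $|\bar f-E[\bar f|\mathcal F_\tau]|\le\lambda1_{\{\tau<T\}}$ and $\mathbb R(\tau<T)\le4\eta^2/\lambda^2$. Hence $\|f-f^\lambda\|_2\le4\eta$. ∎

**Lemma 6.** $\ \|\hat\alpha-\alpha\|_1+\|\hat\beta-\beta\|_1+|\hat\delta-E\beta|\le C|\varepsilon|^{p-1}$.

*Proof. Step 1: approximate orthogonality.* For bounded $\mu\in\mathcal H$ and $\nu\in\mathcal N$, we claim that
$$|E[\nu(\hat\alpha-\varepsilon)]|\le\|\nu\|_\infty\,d_1,\qquad|E[\mu\hat\beta]|\le\|\mu\|_\infty\,d_2.\tag{9}$$
Assume $|\mu|,|\nu|\le1$, and let $M,N$ be their martingales. The processes $(1\pm N)X(x')/X$ are nonnegative local $\mathbb R$-martingales. So $E[(1\pm\nu)(\hat\alpha-\varepsilon)]\le0$, which is the first bound. Also $X(1\pm M)\in\mathcal X(x)$. So $E[(1\pm\mu)(1-\hat\beta)]\le1-\hat\delta$, which is the second.

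*Step 2: an $L^2$ estimate.* Take $\lambda=\rho/2$, $a=\varepsilon+(\alpha-\varepsilon)^\lambda$ and $b=\beta^\lambda$. Then $|a|,|b|\le\rho$. By Lemma 5 and the Lipschitz property of $\tilde g$,
$$\|a-\alpha\|_2^2+\|b-g(a)\|_2^2\le C|\varepsilon|^p.$$
By (3), (9) and $E[(a-\varepsilon)b]=0$,
$$E[(\hat\alpha-a)(\hat\beta-b)]\le-d_1-(1+\varepsilon)d_2+\tfrac\rho2(d_1+d_2)\le-\tfrac12(d_1+d_2).$$
Integrating (4) now gives
$$\|\bar\alpha-\alpha\|_2^2+e\le C|\varepsilon|^p.\tag{10}$$

*Step 3: duality.* Write $\bar\beta-\beta=\bar A(\bar\alpha-\alpha)$ with $\bar A\in[\underline c,\bar c]$. Apply Lemma 4 with $h(z)=\bar Az+\operatorname{sign}(\bar\alpha-\alpha)$. We get $\mu\in\mathcal H_p$ and $\nu=h(\mu)\in\mathcal N_p$, with norms at most $C$, such that
$$\|\bar\alpha-\alpha\|_1=E[\nu(\bar\alpha-\alpha)]-E[\mu(\bar\beta-\beta)].$$
Replace $\mu,\nu$ by $\mu^\lambda,\nu^\lambda$, now with $\lambda=1/|\varepsilon|$. By Lemma 5 and (10), the right side changes by at most $C|\varepsilon|^{p/2-1}|\varepsilon|^{p/2}=C|\varepsilon|^{p-1}$. By orthogonality, it becomes
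$$E[\nu^\lambda(\bar\alpha-\varepsilon)]-E[\mu^\lambda\bar\beta].$$
By (9), this is at most $\lambda e$ in absolute value, and $\lambda e\le C|\varepsilon|^{p-1}$ by (10). So $\|\bar\alpha-\alpha\|_1\le C|\varepsilon|^{p-1}$, and the same bound holds for $\bar\beta-\beta$. The remaining differences are bounded by $e$. ∎

### 5.3 Expansion

Since $U\in\mathcal U_n(c_1,c_2)$, the derivatives of $g$ up to order $n-1$ are bounded on $[-r,r]$ by a constant. Put
$$g_j=\frac{g^{(j)}(0)}{j!}=-\frac{X_T^{\,j}\,U^{(j+1)}(X_T)}{j!\,U'(X_T)},\qquad\text{so that }g_1=A.$$
Define $\alpha_1\in1+\mathcal H_p$, and $\alpha_k\in\mathcal H_{p/k}$ for $2\le k\le n-1$, by requiring that
$$\beta_k:=\sum_{j=1}^kg_j\sum_{\substack{i_1+\dots+i_j=k\\ i_1,\dots,i_j\ge1}}\alpha_{i_1}\cdots\alpha_{i_j}\ \in\ \mathcal N_{p/k},\qquad 1\le k\le n-1.\tag{11}$$
Here $\beta_k$ equals $A\alpha_k$ plus terms involving only earlier $\alpha_i$. Those terms lie in $L^{p/k}$ by Hölder's inequality. Since $k<p-1$, we have $p/k\in[p',p]$. So Lemma 4 determines $\alpha_k$ uniquely, with $\|\alpha_k\|_{p/k}\le C$. Set
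$$\alpha^*=\sum_{k=1}^{n-1}\varepsilon^k\alpha_k,\qquad\beta^*=\sum_{k=1}^{n-1}\varepsilon^k\beta_k.$$

**Lemma 7.** *For each $x_0>0$, as $(x,\varepsilon)\to(x_0,0)$,*
$$\|\hat\alpha-\alpha^*\|_1+\|\hat\beta-\beta^*\|_1+|\hat\delta-E\beta^*|=o(|\varepsilon|^{n-1}).$$
*If $U\in\mathcal U_{n+1}(c_1,c_2)$ and $p<n+1$, the left side is at most $C|\varepsilon|^{p-1}$.*

*Proof.* The variable $\alpha-\alpha^*$ solves the equation of Lemma 4 for $q=p'$ and $h(z)=\tilde g(\alpha^*+z)-\beta^*$. Therefore
$$\|\alpha-\alpha^*\|_{p'}+\|\beta-\beta^*\|_{p'}\le C\|\tilde g(\alpha^*)-\beta^*\|_{p'}.$$
By Lemma 6, it suffices to bound the right side.

Let $\eta=|\varepsilon|\max_k|\alpha_k|^{1/k}$. Then $\|\eta\|_p\le C|\varepsilon|$, $|\varepsilon^k\alpha_k|\le\eta^k$ and $|\varepsilon^k\beta_k|\le C\eta^k$. Put
$$\varpi=(\eta\wedge1)+\sup_{|z|\le2\eta\wedge r}|g^{(n-1)}(z)-g^{(n-1)}(0)|,$$
which is bounded by a constant. We claim that
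$$|\tilde g(\alpha^*)-\beta^*|\le C\eta^{n-1}\varpi.\tag{12}$$
If $\eta>r/2$, both terms on the left are at most $C\eta^{n-1}$ in absolute value, and $\varpi\ge r/2$. If $\eta\le r/2$, then $|\alpha^*|\le2\eta\le r$. Taylor's formula replaces $g(\alpha^*)$ by $\sum_{j\le n-1}g_j(\alpha^*)^j$ with error at most $C\eta^{n-1}\varpi$. By (11), this sum differs from $\beta^*$ only by terms of degree at least $n$ in $\varepsilon$, which total at most $C\eta^n$. This proves (12).

By Hölder's inequality with $s=p/(p-n)$,
$$\|\tilde g(\alpha^*)-\beta^*\|_{p'}\le C|\varepsilon|^{n-1}\|\varpi\|_s.$$
Let $(x_j,\varepsilon_j)\to(x_0,0)$. Then $X_T(x_j)\to X_T(x_0)$ in probability, and $\mathbb R(x_j)\to\mathbb R(x_0)$ in total variation by Scheffé's lemma. So the laws of $X_T(x_j)$ under $\mathbb R(x_j)$ are tight in $(0,\infty)$. Also $\|\eta\|_p\to0$, and $U^{(n)}$ is uniformly continuous on compact sets. Hence $\|\varpi\|_s\to0$.

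Under the additional assumptions, $\varpi\le C(\eta\wedge1)\le C\eta^{p-n}$. Then the right side of (12) is at most $C\eta^{p-1}$, whose $L^{p'}$ norm is at most $C|\varepsilon|^{p-1}$. ∎

We finish with the classical converse of Taylor's theorem.

**Lemma 8.** *Let $f=f_0,f_1,\dots,f_m$ map an open interval into a Hausdorff topological vector space. Suppose that, for every $x_0$,*
$$h^{-m}\Big(f(x+h)-\sum_{k=0}^m f_k(x)h^k\Big)\to0\qquad\text{as }(x,h)\to(x_0,0).$$
*Then $f\in C^m$ and $f^{(k)}=k!f_k$. If $f$ is real-valued and the remainder is $O(|h|^{m+\theta})$ locally uniformly, then $f^{(m)}$ is locally $\theta$-Hölder.*

*Proof.* For $s=1,\dots,m+1$, expand $f(x+h+sh)$ both at $x+h$ and at $x$. The two polynomials in $s$ agree at these $m+1$ points up to $o(h^m)$. Inverting the Vandermonde matrix gives
$$f_k(x+h)=\sum_{j=k}^m\binom jkf_j(x)h^{j-k}+o(h^{m-k}).$$
Thus $f_k'=(k+1)f_{k+1}$ for $k<m$, and $f_m$ is continuous. With the stronger remainder, the case $k=m$ gives the Hölder bound. ∎

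**Conclusion of the proof of Theorem 2.** Recall that
$$u'(x')=y(1-\hat\delta),\qquad X_T(x')=X_T(1+\hat\alpha),\qquad Y_T(y')=Y_T(1-\hat\beta).$$
The variables $X_T$, $Y_T$ and $d\mathbb R(x)/d\mathbb P$ are strictly positive and continuous in $x$ in probability. So Lemma 7 gives the hypothesis of Lemma 8, with $m=n-1$ and $h=\varepsilon x$, for $u'$ and for the $L^0(\mathbb P)$-valued maps $X_T(x)$ and $Y_T(u'(x))$. This proves their $C^{n-1}$ regularity and the general formulas in (c). Taking $p=n+\theta$ proves (d).

The numbers $E\beta_k$ are bounded uniformly in $x$, and $-xu''/u'\in[c_1,c_2]$ by Theorem 1. Thus $u\in\mathcal U_n(c_1,c_2)$. The statements about $v$ and $Y_T(y)$ follow because $-v'=(u')^{-1}$ is $C^{n-1}$.

Finally, if $n\ge3$, orthogonality gives
$$E\beta_2=E[\alpha_1\beta_2]=E[\beta_1\alpha_2]+E[g_2\alpha_1^3]=E[g_2\alpha_1^3],$$
which is the formula for $u'''$. ∎

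## 6. Proof of Theorem 3

In both examples we specify $\mathbb R$ first and recover $\mathbb P$. Suppose that $X\in\mathcal X(1)$, that $X_T$ is strictly positive and bounded, and that
$$E_{\mathbb R}[\tilde X_T/X_T]\le1\qquad\text{for all }\tilde X\in\mathcal X(1).\tag{13}$$
Define $d\mathbb P=y\,(X_TU'(X_T))^{-1}d\mathbb R$, with $y$ a normalizing constant. This is possible because $1/U'(X_T)$ is bounded and $E_{\mathbb R}[1/X_T]\le1$.

By concavity $|U(X_T)|\le CU'(X_T)$, so $U(X_T)$ is $\mathbb P$-integrable. Concavity and (13) also give
$$E_{\mathbb P}U(\tilde X_T)\le E_{\mathbb P}U(X_T)+y(x-1),\qquad\tilde X\in\mathcal X(x).$$
Hence $u$ is finite, $X(1)=X$, $u'(1)=y$ and $\mathbb R(1)=\mathbb R$. By (2),
$$\Phi(\varepsilon):=\varepsilon-\frac{u(1+\varepsilon)-u(1)}y=\min_\alpha\,\{\varepsilon-E\alpha+EG(\alpha)\}.\tag{14}$$
The minimum is over $\alpha=\tilde X_T/X_T-1$ with $\tilde X\in\mathcal X(1+\varepsilon)$, and it is attained at $\hat\alpha$.

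### 6.1 Part (a)

Put $K=n/(n-2)$ and $\gamma=K/(K-1)=n/2$. Decreasing $c_2$ if necessary, we may assume that $c_2=K^2c_1$.

**The utility.** Choose a large $L$ and a smooth function $A:(0,\infty)\to[c_1,c_2]$ such that:

- $A=c_1$ on $(0,1]$ and near infinity;
- $A(z)=c_2-(z-L)^2$ near $L$;
- $zA'(z)\le c_1$ everywhere.

Let $U'(z)=\exp(-\int_1^zA(s)\,ds/s)$. Then $U\in\bigcap_k\mathcal U_k(c_1,c_2)$ and
$$z^2U'''(z)/U'(z)=A(z)^2+A(z)-zA'(z)\ge c_1^2.\tag{15}$$

**The market.** We work on $[0,\infty]$. A deterministic time change moves the model to $[0,T]$. Under $\mathbb R$, let $B$ be a Brownian motion started at $1$, with running maximum $\bar B$. Let $\xi$ be independent of $B$, with $\mathbb R(\xi>s)=s^{-\gamma}$ for $s\ge1$. Put
$$\tau_1=\inf\{t:B_t\ge\xi\},\qquad\tau_2=\inf\{t:B_t\le\bar B_t/K\},\qquad\tau=\tau_1\wedge\tau_2<\infty.$$
Use the augmented filtration generated by $B$ and $1_{\{\tau_1\le t\}}$. Since $\gamma\log\xi$ is standard exponential, this is the Cox construction [JYC, Chapter 7]. Thus $B$ remains a Brownian motion, and $N_t=1_{\{\tau_1\le t\}}-\gamma\log\bar B_{t\wedge\tau_1}$ is a martingale.

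Consider the Azéma–Yor process [AY]
$$\Psi_t=\gamma\bar B_t^{\gamma-1}(B_t-\bar B_t/K)=1+\int_0^t\gamma\bar B_s^{\gamma-1}\,dB_s.$$
The identity follows from Itô's formula and $\gamma-1=\gamma/K$. Up to $\tau_2$ we have $0\le\Psi\le\bar B^\gamma$. Moreover $\Psi=\bar B^\gamma$ when $B=\bar B$, and $\Psi_{\tau_2}=0$. Optional stopping gives $\mathbb R(\bar B_{\tau_2}\ge s)=s^{-\gamma}$ for $s\ge1$.

So $\xi$ and $\bar B_{\tau_2}$ are independent with the same continuous law, and $\bar B_\tau$ is their minimum. Consequently
$$\mathbb R(\bar B_\tau>s)=s^{-n},\qquad E[B_\tau^n;\ \tau_2<\tau_1]=\tfrac12K^{-n}E[\bar B_\tau^n]=\infty.\tag{16}$$

Let $Z_t=L^{-1}+(1-L^{-1})\Psi_{t\wedge\tau}$. This is a uniformly integrable martingale, because $\bar B_\tau^\gamma\in L^1$. The stock $S=1/Z$ is continuous, takes values in $(0,L]$, and is a martingale under $d\mathbb Q=Z_T\,d\mathbb R$. So (13) holds for $X=S$, and we define $\mathbb P$ as above.

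On $\{\tau_1<\tau_2\}$ we have $S_T\le1$ and $A=c_1$. On $\{\tau_2<\tau_1\}$ we have $S_T=L$ and $A=c_2$.

**The derivative of the optimizer.** The integrals of $S^X=(Z,1)$ are exactly the integrals of $B$ stopped at $\tau$. Since $\bar B_\tau\in L^2$, we have $B_\tau\in1+\mathcal H$. Put
$$\Lambda_t=Kc_1\Big(1-\gamma^{-1}\int_0^{t\wedge\tau}\bar B_s\,dN_s\Big).$$
Before $\tau$ this equals $Kc_1\bar B_t$. Its terminal value is $c_1B_\tau$ on $\{\tau_1<\tau_2\}$, and $K^2c_1B_\tau$ on $\{\tau_2<\tau_1\}$. Thus $\Lambda_T=AB_\tau$.

The process $\Lambda$ is a square-integrable martingale of finite variation, so $AB_\tau$ is orthogonal to $\mathcal H$. Hence $\alpha_\pm=B_\tau$, and (7) gives
$$\hat\alpha/\varepsilon\to B_\tau\quad\text{in probability}.\tag{17}$$

We also need that $X(1+\varepsilon)\le X(1)$ for $\varepsilon<0$. To see this, swap these two continuous processes after their first meeting time. The resulting processes are admissible and have the same total expected utility, so both are optimal. By uniqueness, the original processes coincide after they meet.

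**The case $n=3$.** By (15), $G'''\le-c_1^2$ on $(-1,0]$. So $G(z)\ge\frac12Az^2+\frac16c_1^2|z|^3$ there. For $\varepsilon<0$, the local martingale $X(1+\varepsilon)/S$ is bounded. Hence $\hat\alpha\in\varepsilon+\mathcal H$ and $-1<\hat\alpha\le0$. Since $\Phi''(0)=\min_{m\in\mathcal H}E[A(1+m)^2]$, formula (14) gives
$$\Phi(\varepsilon)-\tfrac12\Phi''(0)\varepsilon^2\ge\tfrac16c_1^2\,E|\hat\alpha|^3.$$
By (16), (17) and Fatou's lemma, the right side divided by $|\varepsilon|^3$ tends to infinity. So $u'''(1)$ does not exist.

**The case $n\ge4$.** Let $\chi\ge0$ be a smooth cutoff, equal to $1$ near $L$ and supported in a sufficiently small neighborhood of $L$. Put
$$\tilde U(z)=U(z)+\kappa\chi(z)(L-z)^n.$$
Relative risk aversion changes by $O(\kappa|z-L|^{n-2})$. Since $n-2\ge2$ and $A(z)=c_2-(z-L)^2$ on the support of $\chi$, we have $\tilde U\in\bigcap_k\mathcal U_k(c_1,c_2)$ for small $\kappa>0$.

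The two utilities and their derivatives up to order $n-1$ agree at $S_T$. So they yield the same $\mathbb P$, $X(1)$ and $\mathbb R$. Theorem 2 applies at order $n-1$, because $p_*=n$. By its part (c), the value functions $u$ and $\tilde u$ agree at $1$ together with their derivatives up to order $n-1$.

If both had an $n$-th derivative at $1$, then $\tilde u(1+\varepsilon)-u(1+\varepsilon)=O(|\varepsilon|^n)$. But for $\varepsilon<0$, the $U$-optimal terminal wealth is at most $L$. Using it as a competitor for $\tilde U$ gives
$$\tilde u(1+\varepsilon)-u(1+\varepsilon)\ge\kappa L^n\,E_{\mathbb P}\big[\chi(L(1+\hat\alpha))\,|\hat\alpha|^n;\ \tau_2<\tau_1\big].$$
On $\{\tau_2<\tau_1\}$ the density $d\mathbb P/d\mathbb R$ is a positive constant. By (16), (17) and Fatou's lemma, the right side divided by $|\varepsilon|^n$ tends to infinity. So at least one of $U,\tilde U$ is the required utility. ∎

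### 6.2 Part (b)

Let $\Omega=\{+,-\}\cup\{1,2,\dots\}$ and define $\zeta=(\zeta_1,\zeta_2)$ by
$$\zeta(\pm)=(\pm\tfrac12,-\tfrac12),\qquad\zeta(k)=(2^k,4^k).$$
Give the state $k$ an $\mathbb R$-probability equal to a small multiple of $32^{-k}$. Divide the remaining mass between the states $\pm$ so that $E\zeta_1=0$. Then $\zeta\in L^2$ and $b:=-E\zeta_2>0$.

Take the one-period market
$$S_0=(1,1),\qquad S_T=\Big(\frac1{1+\zeta_1},\ \frac{1+\zeta_2}{1+\zeta_1}\Big),$$
and let $X=S^1$. Terminal wealths with initial capital $x$ have the form $X_T(x+\langle h,\zeta\rangle)$. The origin is interior to the convex hull of the range of $\zeta$. So there is no arbitrage, and an equivalent martingale measure exists. Nonnegativity of wealth forces $h_2\ge0$, which gives (13).

Choose $U$ with smooth relative risk aversion in $[c_1,c_2]$, equal to $c_2$ at $2/3$ and to $c_1$ outside a small neighborhood of $2/3$. Then $E[A\zeta_1]>0$. Define $\mathbb P$ as above.

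Put $\psi(t)=\sup_{i\in\mathbb Z}(2^it-4^i)$, a finite nonnegative convex function. We claim that, for $s>0$,
$$\lim_{j\to\infty}4^j\Phi(s2^{-j})=\varphi(s):=\min_{t}\Big\{b\psi(t)+\tfrac12E[A(s-t\zeta_1)^2]\Big\}.\tag{18}$$
Write $\varepsilon=s2^{-j}$ and $h=(-2^{-j}t,\,4^{-j}w)$. The objective in (14), multiplied by $4^j$, is
$$bw+4^jEG\big(2^{-j}(s-t\zeta_1+2^{-j}w\zeta_2)\big).$$
The constraints from the integer states read $w\ge2^it-(1+\varepsilon)4^i$ for all $i<j$.

For the upper bound in (18), fix $t_0$ and $\theta\in(0,1)$, and take $(t,w)=\theta\,(t_0,\psi(t_0))$. For large $j$ we have $\langle h,\zeta\rangle\ge-\theta$ in every state. Since $G(z)\le C_\theta z^2$ for $z\ge-\theta$, dominated convergence applies. Then let $\theta\uparrow1$.

For the lower bound, the optimal $w_j\ge0$ are bounded by the upper bound just proved. So are the optimal $t_j$, by the inequality $G(z)\ge c\min(z^2,|z|)$ in the state $+$. Every limit point satisfies $w\ge\psi(t)$, and Fatou's lemma completes the proof of (18).

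Suppose that $u''_+(1)$ exists. Then $\varphi$ is a multiple of $s^2$. Let $t(s)$ be the unique minimizer in (18). The envelope identity
$$\varphi'(s)=sE[A]-t(s)E[A\zeta_1]$$
shows that $t(s)$ is a multiple of $s$. However, $\partial\psi(3)=[1,2]$. So $t(s)=3$ whenever
$$sE[A\zeta_1]\in3E[A\zeta_1^2]+[b,2b],$$
which is a nondegenerate interval of positive $s$. This is a contradiction. ∎
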